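\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\begin{center}
\LARGE Exact growth rates for Petri nets and Markov modulated walks in an orthant
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

We determine the growth of the number of runs of length $n$ in an arbitrary vector addition system with states, or Petri net. Along each residue class of a suitable modulus, this number either vanishes eventually or equals $\rho^n\exp(-(\kappa+o(1))n^{1/3})$. The rate $\rho$ is a min-max of Perron eigenvalues, and its possible values are exactly the real algebraic numbers $\rho\ge1$. The constant $\kappa\ge0$ is the value of a variational problem which balances entropy against Dirichlet eigenvalues. The same asymptotics hold for the survival probability of every Markov modulated lattice walk with bounded steps in an orthant, from every starting point and with no nondegeneracy assumption.

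\section{Introduction}

We consider a finite directed multigraph $(Q,E)$ whose edges act on $d$ nonnegative counters. Each edge $e$ has a displacement $a_e\in\Z^d$ and a weight $w_e>0$. This is a weighted \emph{vector addition system with states} (VASS), a model equivalent to Petri nets. For a word $u=e_1\cdots e_n$ over $E$ put
\[
|u|=n,\qquad \Delta u=a_{e_1}+\dots+a_{e_n},\qquad w(u)=w_{e_1}\cdots w_{e_n}.
\]
Fix a source $(q,x)\in Q\times\N^d$ and a target $(q',y)\in Q\times\N_\omega^d$, where $\N_\omega=\N\cup\{\omega\}$ and $\omega$ marks a counter whose value is left free. A vector $z$ \emph{matches} $y$ if $z(j)=y(j)$ whenever $y(j)$ is finite. A \emph{run} is a path $u$ from $q$ to $q'$ such that $x+\Delta u'\in\N^d$ for every prefix $u'$ of $u$ and $x+\Delta u$ matches $y$. The object of this paper is
\begin{equation}
Z_n=\sum_{\text{runs }u,\ |u|=n}w(u).
\end{equation}
With unit weights, $Z_n$ counts the runs. If the weights are transition probabilities, $Z_n$ is the probability that a Markov modulated walk stays in the orthant for $n$ steps and ends at the target.

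The following storage model shows what can happen. It has two counters, unit weights and three states $0\to1\to2$. The two connecting edges have displacement zero, and the loops are as follows.
\begin{center}
\begin{tabular}{c|c|l}
State & Loops & Effect\\ \hline
$0$ & $(0,1)$ & create an empty slot\\
$1$ & $(1,-1)$, $(-1,1)$ & fill or empty a slot\\
$2$ & $(0,-1)$ & remove an empty slot
\end{tabular}
\end{center}
Runs go from state $0$ to state $2$, with both counters zero at both ends. All the entropy is produced in state $1$, where the walk is confined to an interval that was built earlier at the price of some entropy. We shall see that $\log Z_n=n\log2-(\kappa+o(1))n^{1/3}$ for even $n$, with $\kappa>0$. In a general system the counters can restrict each other in far more intricate ways. Deciding whether there is any run at all is Ackermann-complete \cite{CO,Leroux,LS}. We ask two questions.
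\begin{enumerate}
\item Question 1. Does $Z_n$ always have an exponential rate, up to periodicity? What is its exact value, and which numbers occur?
\item Question 2. How large can the correction to the exponential behavior be?
\end{enumerate}

Without counters the answers come from Perron--Frobenius theory. For unit weights the nonzero rates are the roots of Perron numbers \cite{Lind}. Walks with one counter and one state are treated in \cite{BF}, and nondegenerate centered walks in cones in \cite{DW}. For one state and a free endpoint, Garbit and Raschel \cite{GR} proved that the rate is $\min_{\theta\ge0}\sum_ew_ee^{\theta\cdot a_e}$. They assume that the steps span $\R^d$ and do not lie in a half-space $\{z:\theta\cdot z\le0\}$ with $0\ne\theta\ge0$, and that $x$ is far enough from the boundary. They also show that without the half-space condition the rate can depend on $x$. Garbit \cite{Garbit} studied such walks as $x$ tends to infinity. These papers leave open the rate for a general step set and a prescribed starting point. Degenerate step sets form a rich class, since three extra counters can encode any finite set of states \cite{HP}.

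In automata theory, the rate is known to be computable for deterministic reversal-bounded counter machines \cite{CDFI}, and weakly unambiguous Parikh automata have holonomic counting series \cite{BCKN}. In those models a counter cannot oscillate indefinitely against the boundary. We know of no earlier exact formula for general VASS.

We answer both questions with no assumption on the system. The method is to treat the counters as slow variables and to follow them jointly with the occupation measure of the edges, as is done for two scale diffusions in \cite{Liptser}. We use this description on two scales. On the scale $n$ it gives a concave program with value $\log\rho$. On the scale $n^{1/3}$, the entropy spent on enlarging the available region competes with the cost of staying inside it, as in the Wiener sausage problem \cite{DV}. To pass from occupation measures to actual runs we use the decomposition of Mayr, Kosaraju and Lambert \cite{Mayr,Kosaraju,Lambert}, in the form given by Leroux and Schmitz \cite{LS}. On each piece of this decomposition, a path that violates the constraints by at most $L$ can be repaired by inserting $O(L)$ edges.

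Section 2 states the results, works out two applications and determines the set of possible rates. Section 3 proves the asymptotics for one piece of the decomposition, and Section 4 deduces the general case. The two confinement estimates and the repair lemma are proved in the Appendix.

\section{Main results and their applications}

\subsection{Main theorems}

\begin{thm}\label{thm:main}
For every weighted VASS, source and target, there is an integer $p\ge1$ with the following property. In each residue class modulo $p$, either $Z_n=0$ for all large $n$, or there are $\rho>0$ and $\kappa\in[0,\infty)$ such that
\begin{equation}\label{eq:main}
\log Z_n=n\log\rho-\kappa n^{1/3}+o(n^{1/3})
\end{equation}
along the class. The number $\rho$ is algebraic over $\Q(w_e:e\in E)$. If the weights are algebraic, then $p$ and the rates $\rho$ can be computed exactly.
\end{thm}

Each pair $(\rho,\kappa)$ is given by formulas \eqref{eq:rho} and \eqref{eq:kappa} below, applied to one of finitely many systems of a special form. A \emph{KLM sequence} is an expression
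\[
\xi=(x_0G_0y_0)\,e_1\,(x_1G_1y_1)\cdots e_k\,(x_kG_ky_k).
\]
Here $e_i\in E$, $x_i,y_i\in\N_\omega^d$ and $x_0\in\N^d$. Each $G_i$ is a finite graph with an entrance $q_i$, an exit $q_i'$, and edges labelled by elements of $E$. An edge inherits the displacement and the weight of its label.

The language $L_\xi$ consists of the words $u_0e_1u_1\cdots e_ku_k$ with the following properties. The word $u_i$ labels a path from $q_i$ to $q_i'$ in $G_i$. The counters, started at $x_0$, stay nonnegative. Their value matches $x_i$ just before $u_i$ and matches $y_i$ just after $u_i$. Let $Z_n(\xi)$ be the total weight of the words of length $n$ in $L_\xi$.

For a function $f$ on the edges of a graph, write $|f|=\sum_ef_e$ and $\Delta f=\sum_ef_ea_e$. The \emph{characteristic system} of $\xi$ has unknowns $h=(m_i,f_i,m_i')_{0\le i\le k}$, where $m_i,m_i'$ are vectors and $f_i$ is a function on the edges of $G_i$. It consists of Kirchhoff's equations for a unit flow $f_i$ from $q_i$ to $q_i'$, together with
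\[
m_i'=m_i+\Delta f_i,\quad m_i=m_{i-1}'+a_{e_i}\ (i\ge1),\quad m_i\text{ matches }x_i,\quad m_i'\text{ matches }y_i.
\]
We write it as $Ah=c$, with $A$ and $c$ integral. A cycle means any closed path. The counter $j$ is \emph{fixed} in $G_i$ if $\Delta\sigma(j)=0$ for every cycle $\sigma$ of $G_i$.

\begin{ass}\label{ass:normal}
The sequence $\xi$ is \emph{normal}, that is:
\begin{enumerate}
\item Each $G_i$ is strongly connected, and $Ah=c$ has a solution in nonnegative integers.
\item $Ah=0$ has a solution $h^\star=(m_i^\star,f_i^\star,m_i'^\star)_i$ in nonnegative integers which is positive on every edge, and in every coordinate where the corresponding $x_i$ or $y_i$ equals $\omega$.
\item If $j$ is fixed in $G_i$ and $x_i(j)$ is finite, then $x_i(j)+\Delta\gamma(j)\ge0$ for every path $\gamma$ of $G_i$ starting at $q_i$.
\item There is a cycle $\alpha_i$ at $q_i$ which, started from $x_i$, keeps the finite coordinates nonnegative and strictly increases those that are not fixed. There is a cycle $\beta_i$ at $q_i'$ with the same property when it is run backwards from $y_i$, with displacements negated.
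\end{enumerate}
\end{ass}

Let $\xi$ be normal, and suppose that some $G_i$ has an edge. Since we count words and not paths, we replace $G_i$ by a strongly connected labelled graph $H_i$ that has the same set of path labels, and in which edges with a common origin have distinct labels. The Fischer cover is such a graph and is computable \cite[Section 3.3]{LM}. If $G_i$ already has this property we may take $H_i=G_i$. The origin and the end of an edge are denoted by $e^-$ and $e^+$.

For $\theta\in\R^d$ let $r_i(\theta)$ be the Perron eigenvalue of the matrix
\[
\Big(\sum_{e\in H_i:\ e^-=s,\ e^+=s'}w_e\exp(\theta\cdot a_e)\Big)_{s,s'},
\]
so that $r_i=0$ if $H_i$ has no edge. For $1\le i\le k+1$ put $J_i=\{j:y_{i-1}(j)\ne\omega\}$. Let $\Theta$ be the set of $(\theta_0,\dots,\theta_k)$ such that $\theta_{i-1}(j)\ge\theta_i(j)$ for all $1\le i\le k+1$ and $j\notin J_i$, where $\theta_{k+1}=0$. Define
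\begin{equation}\label{eq:rho}
\rho=\min_{\theta\in\Theta}\ \max_{0\le i\le k}r_i(\theta_i).
\end{equation}
The minimum is attained by Lemma \ref{lem:dual}. From now on $\theta$ is a fixed minimizer.

Let $\mathcal C_i$ be the cone of nonnegative circulations on $H_i$. For $\phi_i\in\mathcal C_i$, let $\phi_i(s)$ be the flow out of the vertex $s$ and put
\[
\Ent(\phi_i)=\sum_e\phi_{i,e}\log\frac{w_e\,\phi_i(e^-)}{\phi_{i,e}}.
\]
This function is continuous, concave and homogeneous of degree one. For $\phi=(\phi_i)\in\prod_i\mathcal C_i$ put $|\phi|=\sum_i|\phi_i|$, $\Ent(\phi)=\sum_i\Ent(\phi_i)$ and $M_i(\phi)=\sum_{l<i}\Delta\phi_l$. The cone of feasible occupation measures and the entropy cost are
\begin{align*}
\K&=\{\phi:\ M_i(\phi)\ge0,\ \ M_i(\phi)(j)=0\text{ for }j\in J_i,\ \ 1\le i\le k+1\},\\
I(\phi)&=|\phi|\log\rho-\Ent(\phi).
\end{align*}
The optimal ways to share the time among the graphs form the set
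\[
\mathcal T=\{(|\phi_0|,\dots,|\phi_k|):\ \phi\in\K,\ |\phi|=1,\ I(\phi)=0\}.
\]

If $H_i$ has an edge, let $v_i=\nabla\log r_i(\theta_i)$ and $\Gamma_i=\nabla^2\log r_i(\theta_i)$, and let $V_i$ be the range of $\Gamma_i$. Let $B_i$ be the set of counters $j$ that are not fixed in $G_i$ and satisfy $v_i(j)=0$. For $m\in[0,\infty)^d$ define
\begin{align*}
\Omega_i(m)&=\{z\in V_i:\ m(j)+z(j)>0\text{ for all }j\in B_i\},\\
\lambda_i(m)&=\inf\Big\{\tfrac12\int_{V_i}\nabla g\cdot\Gamma_i\nabla g:\ g\in C_c^\infty(\Omega_i(m)),\ \int_{V_i}g^2=1\Big\}.
\end{align*}
Thus $\lambda_i(m)$ is the bottom of the Dirichlet spectrum of a polyhedron, and it is nonincreasing in $m$. It is $\infty$ if $\Omega_i(m)$ is empty, and we set $\lambda_i=0$ if $V_i=\{0\}$. Finally,
\begin{equation}\label{eq:kappa}
\kappa=\inf_{t\in\mathcal T,\ \phi\in\K}\Big\{I(\phi)+\sum_{i:\,t_i>0}t_i\,\lambda_i\big(M_i(\phi)\big)\Big\}.
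\end{equation}

\begin{thm}\label{thm:normal}
Let $\xi$ satisfy Assumption \ref{ass:normal}, and suppose that some $G_i$ has an edge. There is a computable residue class $n_0+p\Z$ outside which $Z_n(\xi)=0$, and along which
\[
\log Z_n(\xi)=n\log\rho-\kappa n^{1/3}+o(n^{1/3}).
\]
Here $\rho>0$ and $\kappa\in[0,\infty)$ are given by \eqref{eq:rho} and \eqref{eq:kappa}.
\end{thm}

\subsection{Application to random walks and to the storage model}

\begin{cor}
Consider a walk on $\Z^d$ with bounded steps, modulated by any finite Markov chain and started from any state and any point of $\N^d$. Let $\tau$ be its exit time from $\N^d$. Either $\tau$ is bounded, or
\[
\PP(\tau>n)=\rho^n\exp\big(-(\kappa+o(1))n^{1/3}\big),
\]
where $\kappa\in[0,\infty)$ and $\rho>0$ is algebraic over the field generated by the transition probabilities.
\end{cor}

\begin{proof}
Take $y=(\omega,\dots,\omega)$ and sum $Z_n$ over the final state. Theorem \ref{thm:main} gives the asymptotics along residue classes. Since $\PP(\tau>n)$ is nonincreasing, all classes have the same $\rho$, and then the same $\kappa$.
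\end{proof}

The corollary extends to any rational polyhedron, by using its defining inequalities as counters.

Suppose that there is one state, that the endpoint is free, and that the walk can move inside the orthant from $x$ to a point that is larger in every coordinate. Then the system itself is normal, with $k=0$, and \eqref{eq:rho} is the formula of \cite{GR}. The set $\Omega_0(0)$ is a cone, so $\lambda_0(0)$ is $0$ or $\infty$. As $\kappa$ is finite, $\kappa=0$.

The storage model is normal with $k=2$ and $y_0=x_1=y_1=x_2=(0,\omega)$. An element of $\K$ gives a common mass $L$ to the first and last loops, and a common mass $s$ to the two middle loops. Its entropy is $2s\log2$. Hence $\rho=2$, $\mathcal T=\{(0,1,0)\}$ and $I=2L\log2$. The region $\Omega_1((0,L))$ is the segment $\{(z,-z):0<z<L\}$, and
\[
\kappa=\min_{L>0}\Big(2L\log2+\frac{\pi^2}{2L^2}\Big)=3\cdot2^{-1/3}(\pi\log2)^{2/3}.
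\]
So the second term in \eqref{eq:main} does occur. The same balance governs return probabilities on the lamplighter group \cite{Revelle}.

\subsection{The set of possible growth rates}

\begin{thm}\label{thm:real}
For VASS with unit weights, the possible values of $\limsup_nZ_n^{1/n}$ are exactly $0$ and the real algebraic numbers $\rho\ge1$. Each of them occurs with one counter.
\end{thm}

For example, $3/2$ and $3-\sqrt2$ occur, although neither is the growth rate of a finite automaton. Theorems \ref{thm:main} and \ref{thm:real} also apply to the number of words accepted by an unambiguous VASS without silent transitions, since these words correspond bijectively to runs.

\begin{proof}
Necessity follows from Theorem \ref{thm:main}, because $Z_n$ is an integer. The values $0$ and $1$ are trivial. Let $\rho>1$ be algebraic. We construct $m\ge1$, $\eta>0$ and a Laurent polynomial $F$ such that
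\begin{equation}\label{eq:F}
F(\eta)=\rho^m,\qquad F'(\eta)=0.
\end{equation}
The exponents of $F$ will form an interval containing $-1,0,1$, and its coefficients will be positive integers.

\emph{Step 1: integer coefficients.} The field $\Q(\rho)$ is dense in $\Q(\rho)\otimes\R$. So it contains a number $u$ within $1/4$ of $1$ whose images under all the other embeddings are within $1/4$ of $-2$. This number generates the field. Let $g\in\Z[T]$ be its minimal polynomial. Since $g'(u)\ne0$, there is $U_0\in\Q[T]$ with $U_0(u)=\rho$ and $U_0'(u)=0$. Choose an integer $N_1\ge2$ with $N_1U_0\in\Z[T]$, and put
\[
N=g(0)^2N_1,\qquad \eta=u/N<1,\qquad f(Y)=g(NY).
\]
All coefficients of $g(0)^2-f^2$ are divisible by $N$. Therefore
\[
U(Y)=\frac{g(0)^2-f(Y)^2}{N}\;N_1U_0(NY)
\]
belongs to $\Z[Y]$, and $U(\eta)=\rho$, $U'(\eta)=0$.

\emph{Step 2: large positive coefficients.} Let $\Phi=f^2/(Y-\eta)^2\in\R[Y]$, of degree $l$. Its roots have negative real part, so all its $l+1$ coefficients are positive. Put $\mu=2N/3$. Then $\mu\eta<1$, and the roots of $\Phi$ have modulus greater than $1/\mu$.

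Fix $m$. Let $R_D$ be the real polynomial of degree less than $l$ with $Y^DR_D\equiv U^m$ modulo $\Phi$, and $R_D=0$ if $l=0$. Multiplication by $Y^{-1}$ on $\R[Y]/(\Phi)$ has spectral radius less than $\mu$, so the coefficients of $R_D$ are $o(\mu^D)$ as $D\to\infty$. Choose $D>\deg U^m$ so large that $Y^D(\mu^D\Phi+R_D)$ has nonnegative coefficients, and that its value and derivative at $\eta$ are at most $1$. Put
\[
F_1=Y^D(\mu^D\Phi+R_D)+m\,\Phi\sum_{s=-l-1}^DY^s+(c_1Y^{-l-1}+c_2Y)\,\Phi .
\]
Since $\eta<1$, the first two terms have value and derivative $O(m)$ at $\eta$. The functions $Y^{-l-1}\Phi$ and $Y\Phi$ are positive at $\eta$, and their derivatives there have opposite signs. So there are unique $c_1,c_2$ for which $F_1$ satisfies \eqref{eq:F}, and each is a positive constant times $\rho^m$, up to $O(m)$. For large $m$, the exponents of $F_1$ thus form the interval $[-l-1,D+l]$, and each coefficient is at least $m$ times the smallest coefficient of $\Phi$.

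\emph{Step 3: rounding.} The difference $F_1-U^m$ is divisible by $\Phi$ and by $(Y-\eta)^2$. Hence $F_1=U^m+f^2R$ for a real Laurent polynomial $R$. Round the coefficients of $R$ down to integers to obtain $\lfloor R\rfloor$, and let $F=U^m+f^2\lfloor R\rfloor$. Then $F$ has integer coefficients and satisfies \eqref{eq:F}. Its exponents lie in the same interval, and its coefficients differ from those of $F_1$ by an amount bounded independently of $m$. So they are positive for large $m$.

\emph{Step 4: the system.} Take a central state. For each monomial $Y^s$ of $F$, counted with multiplicity, attach a cycle of length $m$ whose first edge has displacement $s$ and whose other edges have displacement $0$. The source and the target are the central state with counter $0$. Let $z_\ell$ be the constant term of $F^\ell$. Every sequence with sum zero has a cyclic shift with nonnegative partial sums, so $z_\ell/\ell\le Z_{m\ell}\le z_\ell$. By \eqref{eq:F}, $z_\ell\rho^{-m\ell}$ is the return probability at time $\ell$ of a centered aperiodic walk, and is therefore of order $\ell^{-1/2}$. Since $Z_n=0$ unless $m$ divides $n$, the growth rate is $\rho$.
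\end{proof}

\section{Proof of Theorem \ref{thm:normal}}

After some preparation we prove the upper bound and then the lower bound. Constants $C$, and those implied by $O(\cdot)$, depend only on $\xi$, the weights and the fixed choices of $H_i$, $\theta$, $h^\star$, $\alpha_i$, $\beta_i$. We write $[\gamma]$ for the vector of edge counts of a path $\gamma$, and $\one=(1,\dots,1)$.

Assumption \ref{ass:normal}(2) has two immediate consequences. Since $m_{i-1}'^\star=m_i^\star$, the vectors $y_{i-1}$ and $x_i$ have the same finite coordinates. If $j$ is fixed in $G_i$, then $m_i^\star(j)=m_i'^\star(j)$, so $x_i(j)$ and $y_i(j)$ are both finite or both $\omega$. In the first case we call $j$ \emph{frozen} in $G_i$. By Assumption \ref{ass:normal}(4), we can replace $h^\star$ by a large multiple and assume that $f_i^\star-[\alpha_i]-[\beta_i]\ge1$ on every edge and that
\begin{equation}\label{eq:star}
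(m_i^\star+\Delta\alpha_i)(j)\ge1,\qquad(m_i'^\star-\Delta\beta_i)(j)\ge1\qquad\text{if $j$ is not frozen in }G_i.
\end{equation}

If $H_i$ has an edge, let $g_i$ be a right Perron vector for $r_i(\theta_i)$. Then
\begin{equation}\label{eq:tilt}
P_{i,e}=\frac{w_e\exp(\theta_i\cdot a_e)\,g_i(e^+)}{r_i(\theta_i)\,g_i(e^-)}
\end{equation}
defines an irreducible chain on $H_i$. Let $\nu_i\in\mathcal C_i$ be its stationary edge frequencies. For $\phi_i\in\mathcal C_i$,
\begin{equation}\label{eq:gibbs}
|\phi_i|\log r_i(\theta_i)-\theta_i\cdot\Delta\phi_i-\Ent(\phi_i)=\sum_e\phi_{i,e}\log\frac{\phi_{i,e}}{\phi_i(e^-)P_{i,e}}\ge0,
\end{equation}
with equality exactly when $\phi_i=|\phi_i|\nu_i$. This holds for any value of $\theta_i$, with the corresponding $P_i$ and $\nu_i$.

We use the following standard facts about finite chains. The mean displacement under $P_i$ is $v_i=\Delta\nu_i$, and the asymptotic covariance is $\Gamma_i$. A linear functional has zero asymptotic variance exactly when it vanishes on $\Delta\sigma-|\sigma|v_i$ for every cycle $\sigma$. Hence
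\begin{equation}\label{eq:V}
V_i=\operatorname{span}\{\Delta\phi_i-|\phi_i|v_i:\ \phi_i\in\mathcal C_i\},
\end{equation}
and $\Delta\gamma-|\gamma|v_i$ is within a bounded distance of $V_i$ for every path $\gamma$ of $H_i$.

\begin{lem}\label{lem:dual}
\begin{enumerate}
\item The cone of pairs $(|f|,\Delta f)$, where $f$ is a nonnegative circulation, is the same for $G_i$ and $H_i$. There is $\phi^\star\in\K$, positive on all edges, with $M_i(\phi^\star)=m_i^\star$ for $0\le i\le k$.
\item The minimum in \eqref{eq:rho} is attained, and
\[
\log\rho=\max\{\Ent(\phi):\ \phi\in\K,\ |\phi|=1\}.
\]
The maximizers are the vectors $(t_i\nu_i)_i$ with $t\in\mathcal T$, where the entry is $0$ if $t_i=0$. The function $I$ is nonnegative and subadditive on $\K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $s$th power of a cycle of one graph has the same label as a path of the other graph. That path can be closed by a bounded number of edges. Divide by $s$ and let $s\to\infty$. Both cones are generated by finitely many cycles and are therefore closed, so they coincide. In either graph, the relative interior of this cone is the image of the set of strictly positive circulations. So there is a positive $\phi_i^\star\in\mathcal C_i$ with $\Delta\phi_i^\star=\Delta f_i^\star$. The remaining claims follow from $Ah^\star=0$.

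(2) Let $s^*$ be the stated maximum. For $\theta\in\Theta$ and $\phi\in\K$,
\begin{equation}\label{eq:abel}
\sum_{i=0}^k\theta_i\cdot\Delta\phi_i=\sum_{i=1}^{k+1}(\theta_{i-1}-\theta_i)\cdot M_i(\phi)\ge0.
\end{equation}
With \eqref{eq:gibbs}, this gives $s^*\le\max_i\log r_i(\theta_i)$.

The point $\phi^\star/|\phi^\star|$ is feasible and lies in the relative interior of the polytope $\mathcal S=\{\phi\in\prod_i\mathcal C_i:|\phi|=1\}$. The other constraints are affine. So Lagrange multipliers exist \cite[Theorem 28.2]{Rock}: there are $z_1,\dots,z_{k+1}\in\R^d$, with $z_i(j)\ge0$ for $j\notin J_i$, such that
\[
s^*=\max_{\phi\in\mathcal S}\Big(\Ent(\phi)+\sum_iz_i\cdot M_i(\phi)\Big).
\]
Put $\theta_i=\sum_{l>i}z_l$. Then $\theta\in\Theta$, and by \eqref{eq:gibbs} the right side equals $\max_i\log r_i(\theta_i)$. This proves the duality. For any minimizer $\theta$ and maximizer $\phi$, equality must hold in \eqref{eq:gibbs}, so $\phi_i=|\phi_i|\nu_i$. Finally, $I$ is nonnegative on $\K$ by the duality, and subadditive because it is convex and homogeneous.
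\end{proof}

For $\eps>0$, define $\kappa_\eps$ by \eqref{eq:kappa} with $M_i(\phi)+\eps\one$ in place of $M_i(\phi)$.

\begin{lem}\label{lem:eps}
We have $0\le\kappa_\eps\le\kappa\le\kappa_\eps+\eps I(\phi^\star)<\infty$.
\end{lem}

\begin{proof}
The first two inequalities are clear. Taking $\phi=0$ shows that $\kappa_\eps<\infty$. The vector $z_i=\Delta\alpha_i-|\alpha_i|v_i$ belongs to $V_i$, by \eqref{eq:V} and Lemma \ref{lem:dual}(1). By \eqref{eq:star}, $(m_i^\star+z_i)(j)\ge1$ for $j\in B_i$. Thus
\[
\Omega_i(M_i(\phi)+\eps\one)+\eps z_i\subset\Omega_i(M_i(\phi+\eps\phi^\star)).
\]
Translation does not change the Dirichlet spectrum, and $I(\phi+\eps\phi^\star)\le I(\phi)+\eps I(\phi^\star)$. This proves the third inequality.
\end{proof}

Let $\gamma=(\gamma_0,\dots,\gamma_k)$, where $\gamma_i$ is a possibly empty path of $H_i$ with arbitrary endpoints. We call $\gamma$ \emph{$L$-admissible} if
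\begin{itemize}
\item[(A1)] every prefix of $\gamma_0\cdots\gamma_k$ has displacement at least $-L\one$;
\item[(A2)] $|\Delta(\gamma_0\cdots\gamma_{i-1})(j)|\le L$ for $1\le i\le k+1$ and $j\in J_i$.
\end{itemize}
Let $Y_n(L)$ be the total weight of the $L$-admissible tuples of total length $n$.

\subsection{Upper bound}

Deleting the letters $e_1,\dots,e_k$ from a word of $L_\xi$ leaves the labels of a $C$-admissible tuple. Hence
\begin{equation}\label{eq:ZY}
Z_n(\xi)\le C\,Y_{n-k}(C).
\end{equation}
For a chain on $H_i$, let $S_s$ denote the displacement of its first $s$ steps. The next estimate is uniform in the size of the confining region.

\begin{lem}\label{lem:up}
Let $b\to\infty$ along a sequence. Let $P^b$ be transition probabilities on the edges of $H_i$ with $P^b\to P_i$, let $\ell/b^3\to t>0$, and let $m=m^b\in[0,\infty)^d$ be arbitrary. For all $\eps>0$ and $0<\Lambda<\infty$, and from any initial vertex, the probability under $P^b$ that
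\[
S_s(j)\ge-b\,(m(j)+\eps/2)\qquad\text{for all }j\in B_i\text{ and }s\le\ell
\]
is at most $\exp\big(-bt\min\{\lambda_i(m+\eps\one),\Lambda\}+o(b)\big)$.
\end{lem}

The proof is in the Appendix. We apply the lemma after sorting the tuples by their occupation measure, as in the method of types \cite{DZ}.

Given a $C$-admissible tuple of length $n$, close each $\gamma_i$ into a cycle by a path that depends only on its endpoints. Let $\psi=(\psi_i)$ be the edge counts of these cycles. There are at most $n^C$ possible $\psi$. Each satisfies the linear conditions that define $\K$ up to $O(1)$. By Hoffman's bound \cite{Hoffman}, the distance to a nonempty polyhedron is at most a constant times the largest violation of its constraints. So there is $\phi=\phi(\psi)\in\K$ at distance $O(1)$ from $\psi$, and
\[
\Ent(\psi)=\Ent(\phi)+O(\log n)=n\log\rho-I(\phi)+O(\log n).
\]

On the support of $\psi_i$ consider the chain $P^{\psi_i}_e=\psi_{i,e}/\psi_i(e^-)$. A cycle with edge counts $\psi_i$ has weight exactly $\exp(\Ent(\psi_i))$ times its probability under this chain, given its initial vertex. Hence $w(\gamma_i)\le C\exp(\Ent(\psi_i))P^{\psi_i}(\gamma_i)$. Let $p_i(\psi)$ be the largest probability, over initial vertices, that this chain satisfies
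\[
S_s\ge-M_i(\phi)-C\one\qquad\text{for all }s\le|\psi_i|-C,
\]
with $p_i(\psi)=1$ if $\psi_i=0$. By (A1),
\begin{equation}\label{eq:types}
Y_n(C)\le n^{C}\rho^n\max_\psi\ \exp(-I(\phi(\psi)))\prod_ip_i(\psi).
\end{equation}

Put $b=n^{1/3}$ and let $\psi$ attain the maximum. Take a subsequence along which $b^{-1}\log(\rho^{-n}Y_n(C))$ tends to its upper limit. We may assume that this limit is not $-\infty$. Then $I(\phi)=O(b)$. Along a further subsequence, $\phi/n$ converges to an element of $\K$ of mass one on which $I$ vanishes. By Lemma \ref{lem:dual} this element is $(t_i\nu_i)_i$ for some $t\in\mathcal T$.

For $t_i>0$ we have $P^{\psi_i}\to P_i$ and $|\psi_i|/b^3\to t_i$. Apply Lemma \ref{lem:up} with $m=M_i(\phi/b)$, and use $p_i\le1$ for the other indices. Then \eqref{eq:types} gives
\[
-\frac1b\log\frac{Y_n(C)}{\rho^n}\ge I(\phi/b)+\sum_{t_i>0}t_i\min\big\{\lambda_i(M_i(\phi/b)+\eps\one),\Lambda\big\}-o(1).
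\]
Choose $\Lambda$ with $t_i\Lambda\ge\kappa_\eps$ whenever $t_i>0$. Since $\phi/b\in\K$, the right side is at least $\kappa_\eps-o(1)$. By \eqref{eq:ZY} and Lemma \ref{lem:eps},
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\,n^{-1/3}\log\big(\rho^{-n}Z_n(\xi)\big)\le-\kappa.
\end{equation}

\subsection{Lower bound}

We first construct many tuples that are admissible up to a small multiple of $n^{1/3}$, and then repair them. Both of the following lemmas are proved in the Appendix.

\begin{lem}\label{lem:low}
Fix $m\in[0,\infty)^d$ and $\eps,t>0$. Run the chain $P_i$ from any vertex, and put $X_s=S_s-sv_i$. There is $R<\infty$ with the following property. If $b\to\infty$ and $\ell/b^3\to t$, then eventually the probability is at least $\exp\big(-bt(\lambda_i(m+\eps\one)+\eps)\big)$ that, for all $s\le\ell$,
\begin{itemize}
\item[(a)] $\|X_s\|\le Rb$, and $X_s(j)\ge-b\,(m(j)+2\eps)$ for $j\in B_i$;
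\item[(b)] $\|X_s\|\le\eps b$ if $\min(s,\ell-s)\le b^{3/2}$.
\end{itemize}
\end{lem}

\begin{lem}[Repair]\label{lem:repair}
There are a computable class $n_0+p\Z$, which contains the lengths of all words of $L_\xi$, and a constant $C_0$ with the following property. If $L\ge1$, $n\in n_0+p\Z$ and $n-n'\ge C_0L$, then
\[
Z_n(\xi)\ge(n+1)^{-C}\exp(-C(n-n'))\,Y_{n'}(L).
\]
\end{lem}

Fix $\eps>0$. Choose $t\in\mathcal T$ and $\phi\in\K$ with
\begin{equation}\label{eq:choice}
I(\phi)+\sum_{t_i>0}t_i\lambda_i(M_i(\phi)+\eps\one)<\kappa+\eps.
\end{equation}
After adding a small multiple of $\phi^\star$, we may assume that $\phi$ is positive on all edges. Let $\bar\phi=(t_i\nu_i)_i\in\K$. For large $n\in n_0+p\Z$ put
\[
b=n^{1/3},\qquad N=n-b|\phi|-C_2\eps b,
\]
where the constant $C_2$ is chosen below. We take $\gamma_i=\gamma_i'\gamma_i''$, starting at a fixed vertex. Both parts are empty if $H_i$ has no edge.

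The path $\gamma_i'$ has length $\ell_i=\lfloor t_iN\rfloor$. If $t_i>0$, it ranges over the paths that satisfy (a) and (b) of Lemma \ref{lem:low} with $m=M_i(\phi)$. By \eqref{eq:tilt}, property (b) at $s=\ell_i$, and the equality case of \eqref{eq:gibbs},
\[
w(\gamma_i')=P_i(\gamma_i')\exp\big(N\Ent(\bar\phi_i)+O(\eps b)\big).
\]

The path $\gamma_i''$ starts at the end of $\gamma_i'$ and has length $\lfloor b|\phi_i|\rfloor$. It ranges over the paths whose edge counts at every time $s$ are within $b^{3/4}$ of $s\phi_i/|\phi_i|$. Under the irreducible chain $\phi_{i,e}/\phi_i(e^-)$, these paths have total probability $1-o(1)$. So their total weight is $\exp(b\Ent(\phi_i)+o(b))$.

We check admissibility. For $0\le i\le k+1$, the displacement of $\gamma_0\cdots\gamma_{i-1}$ is
\[
NM_i(\bar\phi)+bM_i(\phi)+O(\eps b).
\]
This gives (A2) with $L=O(\eps b)$. After $s$ steps of $\gamma_i'$, the displacement is
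\[
\big(NM_i(\bar\phi)+sv_i\big)+bM_i(\phi)+X_s+O(\eps b).
\]
The first term lies on the segment between the nonnegative vectors $NM_i(\bar\phi)$ and $NM_{i+1}(\bar\phi)$. So its $j$th coordinate is at least $|v_i(j)|\min(s,\ell_i-s)$. There are three cases.
\begin{itemize}
\item If $j\in B_i$, then $bM_i(\phi)(j)+X_s(j)\ge-2\eps b$ by (a).
\item If $j$ is fixed in $G_i$, then it is fixed in $H_i$ by Lemma \ref{lem:dual}(1), and $X_s(j)=O(1)$.
\item If $v_i(j)\ne0$, we use (b) when $\min(s,\ell_i-s)\le b^{3/2}$. Otherwise we use (a), since $|v_i(j)|b^{3/2}\ge Rb$ for large $n$.
\end{itemize}
Along $\gamma_i''$, the displacement is within $O(\eps b)$ of the sum of $NM_{i+1}(\bar\phi)$ and a convex combination of $bM_i(\phi)$ and $bM_{i+1}(\phi)$. This sum is nonnegative. So for large $n$ all our tuples are $C_1\eps b$-admissible, with $C_1$ independent of $\eps$, $t$, $\phi$ and $C_2$.

Take $C_2=C_0C_1$. The tuples have a common length $n'$, with $C_2\eps b\le n-n'\le C_2\eps b+O(1)$. By Lemmas \ref{lem:low} and \ref{lem:repair}, and by \eqref{eq:choice},
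\begin{align*}
\log Z_n(\xi)&\ge N\log\rho+b\Ent(\phi)-b\sum_{t_i>0}t_i\lambda_i(M_i(\phi)+\eps\one)-O(\eps b)\\
&\ge n\log\rho-b\,(\kappa+O(\eps)).
\end{align*}
Let $n\to\infty$ and then $\eps\to0$. Together with \eqref{eq:upper}, this proves Theorem \ref{thm:normal}.\qed

\section{Proof of Theorem \ref{thm:main}}

We use the decomposition theorem of \cite{Mayr,Kosaraju,Lambert}, in the version of \cite[Sections 3 and 4]{LS}. In the terminology of \cite{LS}, the four parts of Assumption \ref{ass:normal} say that $\xi$ is (1) strongly connected and satisfiable, (2) saturated and unbounded, (3) rigid, and (4) pumpable.

\begin{thm}[KLM decomposition]\label{thm:klm}
Consider a VASS whose edges have pairwise distinct displacements, with source $(q,x)\in Q\times\N^d$ and target $(q',y)\in Q\times\N_\omega^d$. One can compute a finite, possibly empty, set $\Xi$ of normal KLM sequences with $x_0=x$ such that the set of runs is $\bigcup_{\xi\in\Xi}L_\xi$.
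\end{thm}

The theorem is stated in \cite{LS} for words of displacement vectors, which is why we require distinct displacements. This costs nothing. Number the edges, and add a counter that starts at $0$, has target $\omega$, and increases by the number of the edge used. The runs and their weights do not change.

By Theorem \ref{thm:klm},
\[
\max_{\xi\in\Xi}Z_n(\xi)\le Z_n\le\sum_{\xi\in\Xi}Z_n(\xi).
\]
A sequence in which no $G_i$ has an edge contributes at most one word and can be discarded. Apply Theorem \ref{thm:normal} to the others, and let $p$ be a common multiple of their moduli. Fix a class modulo $p$. If it is contained in the class of no $\xi$, then $Z_n=0$ for all large $n$ in it. Otherwise, consider the sequences $\xi$ whose class contains it. Let $\rho$ be the largest of their rates, and let $\kappa$ be the smallest constant among those with rate $\rho$. Then \eqref{eq:main} holds.

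It remains to prove that the number \eqref{eq:rho} is algebraic. Put $z_i(j)=\exp\theta_i(j)$, so that $z_{k+1}=\one$. By the Perron--Frobenius theorem, a number $s>0$ satisfies $s\ge\rho$ exactly when there are vectors $z_0,\dots,z_k\in(0,\infty)^d$ and positive functions $g_i$ on the vertices of $H_i$ such that
\[
z_{i-1}(j)\ge z_i(j)\quad(j\notin J_i),\qquad
\sum_{e\in H_i:\ e^-=u}w_e\,g_i(e^+)\prod_jz_i(j)^{a_e(j)}\le s\,g_i(u)
\]
for all $i$ and all vertices $u$ of $H_i$. After clearing denominators, these are polynomial inequalities over $\Q(w_e:e\in E)$. By the Tarski--Seidenberg theorem, $[\rho,\infty)$ is a semialgebraic set defined over this field, so $\rho$ is algebraic over it. For algebraic weights, quantifier elimination computes $\rho$ exactly. This completes the proof.\qed

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}

The two confinement estimates follow Mogulskii's block method \cite{Mog}. In their proofs we drop the index $i$ and assume $V\ne\{0\}$, since otherwise both are trivial. Let $\Pi$ be the orthogonal projection onto $V$, and put $\widetilde X_s=\Pi(S_s-sv)$. This differs from $S_s-sv$ by $O(1)$. Let $W$ be a Brownian motion in $V$ with covariance $\Gamma$.

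Suppose that $P^b\to P$, and let $v^b$ be the mean displacement under $P^b$. Then $v^b-v\in V$ by \eqref{eq:V}. From any initial vertex, the process
\[
u\mapsto b^{-1}\big(\widetilde X_{\lfloor b^2u\rfloor}-b^2u\,(v^b-v)\big)
\]
converges in law to $W$, uniformly on bounded time intervals. This is the martingale invariance principle. Indeed, the solutions of the Poisson equations for $P^b$ converge to the one for $P$. So $S_s-sv^b$ is, up to $O(1)$, a martingale with bounded increments whose averaged conditional covariance tends to $\Gamma$.

\subsection{Part 1} The lemma used in the upper bound.

\begin{proof}[Proof of Lemma \ref{lem:up}]
Write $\Omega=\Omega(m+\eps\one)$ and $\lambda=\min\{\lambda(m+\eps\one),\Lambda\}$. We claim that for $T\ge1$ and all $z,\mu\in V$,
\begin{equation}\tag{A.1}\label{eq:bm}
\PP\big(z+u\mu+W_u\in\Omega\text{ for all }u\le T\big)\le CT^d\exp(-\lambda(T-1))+2d\exp\big(-T^3/(2d)\big),
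\end{equation}
where $C$ depends only on $d$. Choose coordinates on $V$ in which $W$ is standard. The operator $\mu\cdot\nabla$ is antisymmetric on $H_0^1(\Omega)$. So the semigroup of the drifted motion killed outside $\Omega$ has $L^2$ norm at most $\exp(-\lambda u)$ at time $u$. Its transition density at time $1$, from any point, has $L^2$ norm at most $1$. By the Cauchy--Schwarz inequality, the probability of surviving and ending in the ball of radius $T^2$ around $z+T\mu$ is at most the first term of \eqref{eq:bm}. The probability of ending outside this ball is at most the second term.

For large $b$, the event in the lemma implies $\widetilde X_s(j)/b\ge-m(j)-2\eps/3$ for $j\in B$ and $s\le\ell$. Cut the time into blocks of $\lfloor Tb^2\rfloor$ steps, and condition on the past at the start of a block. Let $z$ be the value of $\widetilde X/b$ at that moment, and let $\mu=b(v^b-v)$. By the invariance principle, the rescaled path in the block can be coupled to stay within $\eps/4$ of $z+u\mu+W_u$, outside an event of probability $o(1)$. This error does not depend on $z$ or $m$.

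So the conditional probability of respecting the constraints during the block is at most the right side of \eqref{eq:bm}, plus $o(1)$. Since $\lambda\le\Lambda$, this is at most $2CT^d\exp(-\lambda(T-1))$ if first $T$ and then $b$ is large. There are $(t/T+o(1))b$ blocks. The logarithm of the probability in the lemma is therefore at most
\[
-bt\lambda+bt\,\frac{\Lambda+\log(2CT^d)}{T}+o(b).
\]
As $T$ is arbitrarily large, the lemma follows.
\end{proof}

\subsection{Part 2} The lemmas used in the lower bound.

\begin{proof}[Proof of Lemma \ref{lem:low}]
Write $\lambda=\lambda(m+\eps\one)$. Choose $R$ so large that the convex set
\[
U=\Omega(m+\eps\one)\cap\{\|z\|<R-1\}
\]
has principal Dirichlet eigenvalue less than $\lambda+\eps/4$. Choose $0<\delta<\eps/3$ such that $U$ contains the closed ball of $V$ of radius $\delta$ around $0$. The principal eigenfunction of $U$ is positive. By the eigenfunction expansion, there is $T$ such that for all $z\in V$ with $\|z\|\le\delta$,
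\[
\PP\big(z+W_u\in U\text{ for all }u\le T,\ \|z+W_T\|<\delta/2\big)\ge2\exp(-(\lambda+\eps/2)T).
\]

Divide the $\ell$ steps into $(t/T+o(1))b$ blocks, each of length $(T+o(1))b^2$. Call a block good if $\widetilde X/b$ stays in $U$ during the block, ends in the ball of radius $\delta$, and oscillates by less than $\eps/3$ during the first and during the last $\lceil b^{3/2}\rceil$ steps. The last condition has probability $1-o(1)$, by tightness and because $b^{3/2}=o(b^2)$.

The Brownian event above is open and the ball is compact. So, by the invariance principle, a block that starts in the ball of radius $\delta$ is good with conditional probability at least $\exp(-(\lambda+\eps/2)T)$ for large $b$. Thus all blocks are good with probability at least $\exp(-bt(\lambda+\eps/2)-o(b))$. This event implies (a) and (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:repair}]
We use the pumping construction of Kosaraju and Lambert \cite{Kosaraju,Lambert}. The point to check is that the amount of pumping needed depends on $L$ only, and not on the length of the given paths.

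Put $\ell(h)=\sum_i|f_i|$, which is a linear form in $h$. Let $p$ be the positive generator of the image under $\ell$ of the integer kernel of $A$. It exists because $\ell(h^\star)>0$. All integer solutions of $Ah=c$ have the same value of $k+\ell(h)$ modulo $p$, and we call it $n_0$. Each word of $L_\xi$ gives such a solution, so its length lies in $n_0+p\Z$.

\emph{Correcting the equations.} Let $\gamma$ be $L$-admissible of length $n'$. Lift the label of $\gamma_i$ to a path of $G_i$, and extend it by $O(1)$ edges at both ends to a cycle $\sigma_i$ at $q_i$. Put $\mu_i=\sum_{l<i}\Delta\sigma_l$ and $h^\gamma=(\mu_i,[\sigma_i],\mu_{i+1})_i$. By (A2), $Ah^\gamma=O(L)$.

By Assumption \ref{ass:normal}(1), the vector $c-Ah^\gamma$ belongs to the lattice generated by the columns of $A$. Expand it in a fixed basis of this lattice, and choose fixed integer preimages of the basis vectors. This gives an integer vector $h'$ of size $O(L)$ with $A(h^\gamma+h')=c$. Since $n\equiv n_0$ modulo $p$, we can add a bounded kernel vector to $h'$ so that
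\[
h=h^\gamma+h'+Nh^\star\qquad\text{satisfies}\qquad k+\ell(h)=n
\]
for an integer $N$. We have $N=(n-n'-O(L))/\ell(h^\star)$. So a large $C_0$ makes $N$ larger than any prescribed multiple of $L$.

\emph{Building the word.} By Euler's theorem there is a cycle $\eta_i$ at $q_i$ with edge counts $f_i^\star-[\alpha_i]-[\beta_i]\ge1$. Let $f_i'$ be the $i$th flow component of $h'$. Choose an integer $N_0\ge0$ of size $O(L)$ such that $N_0[\eta_i]+f_i'\ge1$ on all edges. This is a unit flow from $q_i$ to $q_i'$, so it is the vector of edge counts of a path $\zeta_i$ from $q_i$ to $q_i'$, of length $O(L)$. Let $u_i$ be the label of the path
\[
\alpha_i^N\ \sigma_i\ \eta_i^{N-N_0}\ \zeta_i\ \beta_i^N .
\]
Its edge counts are the $i$th flow component of $h$. Hence $u_0e_1u_1\cdots e_ku_k$ has length $n$. The counter values before and after $u_i$ are the components
\[
m_i=\mu_i+Nm_i^\star+O(L),\qquad m_i'=\mu_{i+1}+Nm_i'^\star+O(L)
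\]
of $h$, and they match $x_i$ and $y_i$.

\emph{Nonnegativity.} Frozen counters stay nonnegative by Assumption \ref{ass:normal}(3). Fix a counter $j$ that is not frozen in $G_i$. All vectors below are evaluated at $j$. By (A1), every prefix of $\sigma_0\cdots\sigma_k$ has displacement at least $-O(L)$. In particular this holds for $\mu_i$ and $\mu_{i+1}$.
\begin{itemize}
\item Along $\alpha_i^N$, Assumption \ref{ass:normal}(4) applies if $x_i(j)$ is finite. Otherwise the value after $s$ copies of $\alpha_i$ is
\[
\mu_i+(N-s)m_i^\star+s(m_i^\star+\Delta\alpha_i)+O(L)\ge N-O(L),
\]
by \eqref{eq:star}. The part $\beta_i^N$ is treated in the same way, backwards from $m_i'$.
\item Along $\sigma_i$, the value is at least $N(m_i^\star+\Delta\alpha_i)-O(L)\ge N-O(L)$.
\item After $s$ copies of $\eta_i$, the value is
\[
\mu_{i+1}+(N-s)(m_i^\star+\Delta\alpha_i)+s(m_i'^\star-\Delta\beta_i)+O(L)\ge N-O(L).
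\]
\item Within $\zeta_i$, or within one copy of $\alpha_i$, $\eta_i$ or $\beta_i$, the value changes by $O(L)$.
\end{itemize}
So the word belongs to $L_\xi$ if $C_0$ is large.

\emph{Counting.} The word contains the labels of $\gamma_0,\dots,\gamma_k$ as disjoint factors and has $n-n'$ other letters. So its weight is at least $\exp(-C(n-n'))\prod_iw(\gamma_i)$. A path of $H_i$ is determined by its label and its initial vertex. Hence $\gamma$ is determined by the word, the positions of these factors and $k+1$ initial vertices. Each word therefore arises from at most $C(n+1)^{2k+2}$ tuples, and the lemma follows.
\end{proof}

\end{document}
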